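# A stochastic wave equation in a three-dimensional convex domain: random field solution and optimal Hölder regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non-linear stochastic wave equation is studied in a smooth strictly convex domain of $\mathbb R^3$, with Dirichlet conditions and a noise whose spatial covariance is $|x|^{-\beta}$. For every $\beta\in\,]0,2[$, the solution is shown to be a random field with locally Hölder continuous paths of any order less than $\min\{1/2,(2-\beta)/2\}$. This exponent is optimal in the ball. The result follows from an estimate, in a Schatten class, of the traces of waves on reflected wave fronts.

## 1. Introduction

This article is concerned with the pointwise regularity of a three-dimensional stochastic wave that is reflected at a curved boundary. The equation is
$$
(\partial_t^2-\Delta)u=\sigma(u)\dot M+b(u)\ \text{ in } ]0,T]\times\mathcal O,\qquad u|_{\partial\mathcal O}=0,\qquad u(0)=\partial_tu(0)=0. \tag{1.1}
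$$
Here $\mathcal O\subset\mathbb R^3$ is a smooth bounded domain and $\sigma,b$ are Lipschitz functions. The Gaussian noise $M$ is white in time. Its spatial covariance is the inner product of the Hilbert space $\mathcal H$ with norm
$$
\|\varphi\|_{\mathcal H}^2=\iint \frac{\varphi(y)\varphi(z)}{|y-z|^{\beta}}\,dy\,dz=c\int|\hat\varphi(\xi)|^2|\xi|^{\beta-3}d\xi,\qquad \beta\in\,]0,2[.
$$

Let $L$ be $-\Delta$ with Dirichlet conditions, and let $G(t,x,y)$ be the kernel of $S(t)=L^{-1/2}\sin(t\sqrt L)$. The mild form of (1.1) is
$$
u(t)=\int_0^tS(t-s)\,\Xi(ds),\qquad \Xi(ds):=\sigma(u(s))M(ds)+b(u(s))\,ds. \tag{1.2}
$$
It has a unique $L^2(\mathcal O)$-valued solution (Theorem A.1). We ask whether this solution is a continuous *random field*, satisfying at each point
$$
u(t,x)=\int_0^t\!\!\int G(t-s,x,y)\sigma(u(s,y))M(ds,dy)+\int_0^t\big\langle G(t-s,x,\cdot)\,b(u(s)),1\big\rangle ds. \tag{1.3}
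$$

On the whole of $\mathbb R^3$ the answer is known. Dalang [D] constructed the random field for $\beta<2$. Dalang and Sanz-Solé [DS] proved Hölder continuity of every order less than $(2-\beta)/2$, and showed that this exponent is optimal. See [HHN] for other covariances and [HT] for non-Lipschitz coefficients. These works use the fact that the free fundamental solution is a positive measure on a sphere. In higher dimensions positivity fails. There, Conus and Dalang [CD] obtained a square integrable random field by using spatial stationarity, and Hölder continuity for affine coefficients.

Neither tool is available in a domain. Reflections change the sign of $G$ and create caustics, and $u$ is not stationary in space. The available theory for rough noise in bounded domains gives function-valued solutions; see [Sa], and [DL] for a noise carried by a sphere. The Sobolev regularity that it yields for (1.2) is of order less than $1$, whereas continuity would require order greater than $3/2$. We know of no earlier continuity result for (1.1) in a three-dimensional domain with curved boundary.

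We answer the question in the interior of any strictly convex domain, for all Lipschitz coefficients and all $\beta\in\,]0,2[$. The critical Hölder exponent is
$$
\rho_\beta=\min\Big\{\frac12,\frac{2-\beta}2\Big\}
$$
(Theorems 3.1 and 3.2). Thus, for $\beta<1$, the exponent of [DS] does not survive in a domain: the waves generated at the boundary of a ball focus at its centre. Continuity up to the boundary and non-convex domains are not treated here.

Section 2 contains the main estimate, Theorem 2.1. In Section 3 we deduce the Hölder continuity and prove its optimality. Section 4 collects four lemmas needed in Section 2. The Appendix gives the construction of the function-valued solution and states three results quoted from the literature.

Let us describe the proof of Theorem 2.1. As in [DS], the regularity has to come from increments of the integrand $\sigma(u)$. A Gronwall argument with pointwise moments would require control of $G(t,x,\cdot)$ for $x$ arbitrarily close to $\partial\mathcal O$, where rays glide along the boundary. We avoid this in three steps.

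First, for interior $x$, the part of $G$ with frequency $\lambda$ is concentrated on a set of thickness about $1/\lambda$, whatever the caustics are. We prove this with o-minimal geometry, in the spirit of the stationary set method [BGZZ]. Consequently, only the trace of the increments of $u$ on that set matters.

Second, the operator that injects the noise is bounded in the Schatten class $\mathfrak S^6$. This requires no pointwise information on $u$.

Third, we bound the trace operator in $\mathfrak S^3$, which is the class needed to make the product Hilbert–Schmidt. Such dualities are familiar from Strichartz estimates for orthonormal systems [FLLS, FS]. Near the boundary we work on short time intervals, as in [SS], and sum them by a Morawetz inequality. The strength of the caustics is controlled by the recent $L^3$ local smoothing theorem [O] (see also [W]). Remark 3.3 says what remains without that theorem.

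We write $X\lesssim Y$ for $X\le CY$, and $X\lessapprox Y$ if $X\le C_\varepsilon\lambda^\varepsilon Y$ for every $\varepsilon>0$. Constants never depend on frequencies, nor on the point $(t,x)$ in the compact set under consideration.

## 2. Estimates at a fixed frequency

The following assumption is in force from now on.

**Hypothesis (H).** *The functions $\sigma,b$ are globally Lipschitz and $\beta\in\,]0,2[$. The domain is bounded and strictly convex: $\mathcal O=\{\varrho>0\}$, where $\varrho$ is smooth, $\nabla\varrho\ne0$ on $\partial\mathcal O$, and $\nabla^2\varrho$ is negative definite on $\overline{\mathcal O}$.*

Let $d(y)$ be the distance to $\partial\mathcal O$, and set $\partial_n=\nabla d\cdot\nabla$ near the boundary. Functions on $\mathcal O$ are extended by zero, and $\tau_hf=f(\cdot+h)$. The symbol $Z(s)$ stands for either $\sigma(u(s))1_{\mathcal O}$ or $b(u(s))1_{\mathcal O}$, and also for multiplication by that function. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $p\ge2$.

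Fix $\gamma\in\,]0,\rho_\beta[$ and set
$$
r=\tfrac12+\gamma,\qquad J=(1-\Delta)^{-r/2}\ \text{ on }\mathbb R^3,\qquad \|\varphi\|_{-r}=\|J\varphi\|_{L^2}.
$$
If $\varphi$ is supported in $\overline{\mathcal O}$, then $|\hat\varphi(\xi)|\lesssim\|\varphi\|_{-r}$ for $|\xi|\le1$. Since $2r<3-\beta$, it follows that
$$
\|\varphi\|_{\mathcal H}+|\langle\varphi,1\rangle|\lesssim\|\varphi\|_{-r}. \tag{2.1}
$$
Let $B_s$ be deterministic operators from $L^2(\mathcal O)$ to a Hilbert space $X$. By (2.1) and Burkholder's inequality,
$$
\Big\|\int_0^tB_s\,\Xi(ds)\Big\|_{L^p(\Omega;X)}\lesssim\sum_Z\Big\|\Big(\int_0^t\|B_sZ(s)J\|_{\mathfrak S^2}^2ds\Big)^{1/2}\Big\|_p. \tag{2.2}
$$

Let $I=\sum_\nu P_\nu$, $\nu\in\{1,2,4,\dots\}$, be a smooth dyadic partition of the spectrum of $\sqrt L$. Thus $P_\nu=\psi_0(\sqrt L/\nu)$ for $\nu\ge2$, with $\psi_0\in C_c^\infty(]1/2,2[)$. Set $u_\nu=P_\nu u$. For any rapidly decreasing function $\Theta$, elliptic regularity and the Gagliardo–Nirenberg inequality give
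$$
\|\nabla^j\Theta(\sqrt L/\nu)\|_{L^2\to L^\infty}\lesssim\nu^{3/2+j},\qquad j=0,1. \tag{2.3}
$$
From now on, $\Theta$ is the Fourier transform of a smooth even probability density supported in $[-1/2,1/2]$. It is positive on $[0,2]$, so we may define $\tilde u_\nu=\Theta(\sqrt L/\nu)^{-1}u_\nu$. By finite speed of propagation, the kernel of $\Theta(\sqrt L/\nu)$ vanishes at distance greater than $1/(2\nu)$ from the diagonal. Hence
$$
|\nabla u_\nu(s,y)|^2\lesssim\nu^5\int_{|h|\le1/\nu}|\tilde u_\nu(s,y+h)|^2dh. \tag{2.4}
$$

For $\psi\in C_c^\infty(]0,\infty[)$ and $\lambda\ge2$, define
$$
G_\lambda(s,x,\cdot)=\lambda^{-1}\psi(\sqrt L/\lambda)e^{-is\sqrt L}\delta_x .
$$
By (2.3), its $L^2(\mathcal O)$ norm is $O(\lambda^{1/2})$.

**Theorem 2.1.** *Let $K\subset\mathcal O$ be compact and $p\in[2,\infty[$. Uniformly in $(t,x)\in[0,T]\times K$,*
$$
\Big\|\Big(\int_0^t\|G_\lambda(t-s,x,\cdot)Z(s)\|_{-r}^2\,ds\Big)^{1/2}\Big\|_p\lessapprox\lambda^{-\gamma}.
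$$

For bounded $\lambda$ this is immediate from Lemma 4.1, so we assume that $\lambda$ is large. The theorem rests on two deterministic propositions.

**Proposition 2.2.** *There is $c_0>0$ such that, for $x\in K$ and on $[0,T]\times\mathcal O$,*
$$
G_\lambda(\cdot,x,\cdot)=\sum_j\chi_jF_j+O(\lambda^{-10}).
$$
*The number of terms is bounded, and the $\chi_j$ are bounded with all their derivatives. Each $F=F_j$ is defined on $[0,T]\times\mathbb R^3$. Setting $\Sigma=\{|F|>\lambda^{-10}\}$, with time sections $\Sigma_s$, we have:*

**(F1)** *$F(s,\cdot)$ has Fourier support in $\{|\xi|\ge c_0\lambda\}$, $\|F(s)\|_{L^2}\lesssim\lambda^{1/2}$ and $|F|\lesssim\lambda^2$. The set $\Sigma$ lies in a fixed bounded set.*

**(F2)** *$\iint|F|^3\lessapprox\lambda^2$.*

**(F3)** *$|\Sigma_s\cap B|\lessapprox R^2/\lambda$ for every ball $B$ of radius $R$.*

**(F4)** *Let $y\in\mathcal O$ satisfy $d(y)\le c_0$ and $\operatorname{dist}(y,\Sigma_{s'})\le c_0$ for some $s'$. If $|v|\le1$ and $|v\cdot\nabla d(y)|\le c_0$, then $|\{s:z+sv\in\Sigma_s\}|\lessapprox1/\lambda$ for every $z\in\mathbb R^3$.*

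We take $c_0$ so small that $d$ is smooth on $\{d\le c_0\}$.

**Proposition 2.3.** *Let $F$ be as above and $w=\lambda^{-1}|F|^21_\Sigma$. Fix $k\ge1$, and let $E_k$ be the range of $1_{[0,\lambda^k]}(\sqrt L)$. For $s_0\in\mathbb R$ and $|h|\le c_0/2$, define $\mathcal A:E_k\to L^2([0,T]\times\mathcal O)$ by*
$$
\mathcal Af(s,y)=w(s,y+h)^{1/2}\,[S(s_0-s)f](y).
$$
*Then $\|\mathcal A\|_{\mathfrak S^3}\lessapprox1$, uniformly in $s_0$ and $h$.*

### 2.1. The Green function at high frequencies

*Proof of Proposition 2.2.*

*Step 1: the rays are transversal.* Along a billiard trajectory with unit velocity $v$, set
$$
\mathfrak e=(v\cdot\nabla\varrho)^2-2\varrho\,\nabla^2\varrho(v,v).
$$
This quantity is unchanged at reflections, and $\mathfrak e\gtrsim\varrho$. Between reflections, $|\dot{\mathfrak e}|=2\varrho|\nabla^3\varrho(v,v,v)|\lesssim\mathfrak e$. So $\mathfrak e$ is bounded below for $|s|\le T+1$, if the trajectory starts near $K$. The angles of incidence, and hence the lengths of the chords, are bounded below. Therefore Theorem A.2 applies.

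*Step 2: reduction to free waves.* By compactness and a partition of unity, which produces the $\chi_j$, we may work near one point $(s_0,y_0,x_0)$.

Take a distribution $V$ from Theorem A.2 and cut off its Cauchy data at time $s_0$ near $y_0$. By finite speed of propagation, $V$ agrees near $(s_0,y_0)$ with the corresponding solution in $\mathbb R^3$, up to a smooth function. It is thus a finite sum of waves $e^{\pm i(s-s_0)|\nabla|}B\delta_x$, where $B$ is a Fourier integral operator of order $-1$. By a microlocal partition of unity, we may assume that $B$ is supported near one point of its canonical relation.

For fixed $x$, this relation defines a conic Lagrangian. Parametrize it by $(y(\omega),\mathbf n(\omega))$, with $\omega\in\mathbb S^2$ and $|\mathbf n|=1$. The differentials $dy$ and $d\mathbf n$ take values in $\mathbf n^\perp$. The pair $(dy,d\mathbf n)$ is injective and $dy^{\top}d\mathbf n$ is symmetric, so $dy+i\,d\mathbf n$ is invertible. Hence the polynomial $t\mapsto\det(dy+t\,d\mathbf n)$ is not identically zero.

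We can therefore choose $s_1\in[-2,-1]$ at which the freely propagated front is an immersed surface. At that time the Lagrangian is a conormal bundle. By [H, Sections 18.2 and 25.1–25.2], the wave is, up to a smooth function,
$$
e^{\pm i(s-s_1)|\nabla|}f_0,\qquad f_0(y)=\int_0^\infty e^{i\tau\Phi(y)}a_0(y,\tau)\,d\tau .
$$
Here $a_0$ is a symbol of order $0$ supported in $|y-y_1|\le\eta$. On its support, $\nabla\Phi$ does not vanish and its direction is within $\eta$ of a unit vector $\omega_1$. Both $\Phi$ and $a_0$ depend smoothly on $x$. The number $\eta$ can be taken as small as we like. The line $\ell=y_1+\mathbb R\omega_1$ contains a segment of a billiard trajectory, so it meets $\mathcal O$.

Now $G_\lambda$ is obtained from $G$ by a convolution in time. This convolution multiplies $e^{-is\omega}$, $\omega>0$, by $-2i(\omega/\lambda)\psi(\omega/\lambda)$, and it annihilates $e^{is\omega}$. Its kernel is concentrated at scale $1/\lambda$ and has vanishing moments. Smooth terms and distant times therefore contribute $O(\lambda^{-\infty})$. By non-stationary phase we may also insert cut-offs in $\tau/\lambda$ and in the direction of $\xi$. We are left with terms
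$$
F(s)=e^{-i(s-s_1)|\nabla|}\,m(-i\nabla/\lambda)f,\qquad f(y)=\lambda\int e^{i\lambda\tau\Phi(y)}a(y,\tau)\,d\tau. \tag{2.5}
$$
The amplitude $a$ is bounded in $C^\infty$ and has fixed compact support in $\{|y-y_1|\le\eta,\ \tau>0\}$. The multiplier $m\in C_c^\infty(\mathbb R^3\setminus\{0\})$ is supported in directions within $2\eta$ of $\omega_1$.

*Step 3: (F1) and (F2).* We have $|f|\lesssim\lambda(1+\lambda|\Phi|)^{-2}$, so $\|f\|_{L^q}\lesssim\lambda^{1-1/q}$. The case $q=2$ and Bernstein's inequality give the bounds in (F1). The case $q=3$ and Theorem A.3, rescaled to cover $s-s_1\in[1,T+2]$, give (F2). Integration by parts in $\xi$ shows that $\Sigma_s$ lies within distance $C\eta$ of the point $y_1+(s-s_1)\omega_1\in\ell$.

*Step 4: (F3) and (F4).* The substitution $\xi=\lambda\tau\zeta$ in (2.5) yields
$$
F(s,y)=c\lambda^4\iiint e^{i\lambda\tau[(y-z)\cdot\zeta-(s-s_1)|\zeta|+\Phi(z)]}m(\tau\zeta)a(z,\tau)\tau^3\,d\tau\,d\zeta\,dz.
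$$
Restrict $F$ to a line of space-time that meets $\Sigma$ and has direction $(q_0,q)$. The bracket is an affine function of the parameter of the line, with slope $q\cdot\zeta-q_0|\zeta|$.

Suppose that this slope is bounded away from zero on the support of the amplitude. Absorbing it into $\tau$, we obtain $\lambda^4$ times an integral of the type in Lemma 4.2, with $\omega=(z,\zeta)$. The intersection of $\Sigma$ with the line then has length $\lessapprox1/\lambda$.

The choice $(q_0,q)=(0,\omega_1)$ and Fubini's theorem give (F3).

By convexity, $\ell$ crosses $\partial\mathcal O$ transversally. Hence there is $c>0$ with the following property: if $\eta$ and $c_0$ are small and $y$ is as in (F4), then $|\omega\cdot\nabla d(y)|\ge c$ for all directions $\omega$ in the support of $m$. For $v$ as in (F4) and $c_0\le c^2/4$, we get
$$
1-v\cdot\omega\ge1-\sqrt{1-c^2}-c_0\ge c^2/4 .
$$
The choice $(q_0,q)=(1,v)$ gives (F4). ∎

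### 2.2. Traces on a wave front

*Proof of Proposition 2.3.* We split $\mathcal A$ into $O(\log^4\lambda)$ pieces and bound each of them in $\mathfrak S^3$.

*Step 1: the size of the weight.* On $\Sigma$ we have $\lambda^{-21}<w\lesssim\lambda^3$. For dyadic $A$, let $w_A$ be the restriction of $w(s,y+h)$ to the set where its value is in $]A\lambda,2A\lambda]$. Put $\tau_A=\iint w_A$. By (F1), $\tau_A\lesssim1$. By (F2), $(A\lambda)^{1/2}\tau_A\le\iint w^{3/2}\lessapprox\lambda^{1/2}$. Thus
$$
A\tau_A^2\lessapprox1. \tag{2.6}
$$
There are $O(\log\lambda)$ values of $A$, and we fix one.

*Step 2: localization.* Partition $\mathcal O$ into the maximal dyadic cubes $Q$ whose side $\delta\le1$ satisfies $\operatorname{dist}(Q,\partial\mathcal O)\ge100\delta$. Then $d$ is comparable to $\delta$ on the concentric cube $7Q$.

Let $\kappa=3k+3$. The cubes with $\delta<\lambda^{-\kappa}$ have total volume $O(\lambda^{-\kappa})$. By (2.3), their contribution to $\|\mathcal A\|^2_{\mathfrak S^2}$ is $O(\lambda^{3+3k-\kappa})=O(1)$. So we fix one of the $O(\log\lambda)$ remaining values of $\delta$ and consider only cubes of that side.

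Cover $[0,T]$ by consecutive intervals $I=[t_I,t_I+\delta]$. Let $y_Q$ be the centre of $Q$. Set $e_Q=\nabla d(y_Q)$ if $d(y_Q)\le c_0$, and let $e_Q$ be any unit vector otherwise. Choose $\chi_Q$ equal to $1$ on $3Q$, supported in $4Q$, with $|\nabla^j\chi_Q|\lesssim\delta^{-j}$.

Let $\phi(s)=S(s_0-s)f$. On $I\times Q$, finite speed of propagation gives
$$
\phi=\sum_\pm e^{\pm i(s-t_I)|\nabla|}g^\pm_{I,Q},\qquad g^\pm_{I,Q}=\tfrac12\big(\chi_Q\phi(t_I)\mp i|\nabla|^{-1}(\chi_Q\partial_s\phi(t_I))\big).
$$
We fix a sign and write $g=g^\pm_{I,Q}$. We claim that
$$
\sum_Q\big(\|\nabla g\|_{L^2}^2+\delta^{-2}\|g\|_{L^2}^2\big)\lesssim\|f\|_{L^2}^2\quad\text{for each }I, \tag{2.7}
$$
$$
\sum_{I,Q}\big(\|e_Q\cdot\nabla g\|_{L^2}^2+\delta\|\nabla g\|_{L^2}^2+\delta^{-2}\|g\|_{L^2}^2\big)\lesssim\|f\|_{L^2}^2. \tag{2.8}
$$

By Sobolev's inequality and its dual, each summand in (2.7) is at most a constant times $\|\nabla(\chi_Q\phi)\|_{L^2}^2+\|\chi_Q\partial_s\phi\|_{L^2}^2$. Conservation of energy and Hardy's inequality $\|\phi/d\|_{L^2}\lesssim\|\nabla\phi\|_{L^2}$ then give (2.7).

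There are $O(1/\delta)$ intervals. So (2.7) handles the middle term of (2.8), and all of (2.8) if $\delta$ is bounded below. For small $\delta$, apply Lemma 4.4 to $\phi$ with the cut-offs $\chi_Q$ and $\delta e_Q\cdot\nabla\chi_Q$, and to $e_Q\cdot\nabla\phi$ with the cut-off $\chi_Q$. This gives
$$
\|e_Q\cdot\nabla g\|_{L^2}^2+\delta^{-2}\|g\|_{L^2}^2\lesssim\delta^{-1}\iint_{I\times7Q}\big(|\partial_n\phi|^2+\delta^2|\nabla\phi|^2+\delta^{-2}|\phi|^2\big).
$$
Summing and using Lemma 4.3, we obtain (2.8).

*Step 3: frequency and angle.* By (2.7), the frequencies $|\xi|\gtrsim\lambda^{2\kappa}$ of the functions $g$ contribute an operator of norm $O(\lambda^{3/2-2\kappa})$. Since $\dim E_k\lesssim\lambda^{3k}$, its $\mathfrak S^3$ norm is $O(1)$.

Split the other frequencies into the ball $|\xi|\le\mu=1/\delta$ and the shells $\mu/2<|\xi|\le\mu$, where $\mu=2^j/\delta$ and $j\ge1$. Let $\theta_*\le1$ be the smallest dyadic number not less than $\max\{\delta^{1/2},(\mu\delta)^{-1}\}$. For dyadic $\theta\in[\theta_*,1]$, let $U_Q$ be the part of the ball or shell where
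$$
\theta\mu/2<|e_Q\cdot\xi|\le\theta\mu,
$$
the lower bound being omitted if $\theta=\theta_*$. Fix $\mu$ and $\theta$, and let $\Pi_Q$ be the Fourier projection on $U_Q$.

We have $|U_Q|\lesssim\theta\mu^3$. On $U_Q$,
$$
\mu^2\lesssim|\xi|^2+\delta^{-2},\qquad\theta^2\mu^2\lesssim|e_Q\cdot\xi|^2+\delta|\xi|^2+\delta^{-2}.
$$
By (2.7) and (2.8), the operators $R_If=(\mu\Pi_Qg_{I,Q})_Q$ therefore satisfy
$$
\|R_I\|\lesssim1,\qquad\sum_I\|R_If\|^2\lesssim\theta^{-2}\|f\|_{L^2}^2. \tag{2.9}
$$

*Step 4: one cube.* Set
$$
W=w_A1_{I\times Q},\qquad \tau_{I,Q}=\iint W,\qquad B_{I,Q}=\mu^{-1}W^{1/2}e^{\pm i(s-t_I)|\nabla|}\Pi_Q,
$$
and $\mathcal T_{I,Q}=B_{I,Q}^*B_{I,Q}$. Computing the kernel of $\mathcal T_{I,Q}$ in Fourier variables, we find
$$
\operatorname{tr}\mathcal T_{I,Q}\lesssim\theta\mu\,\tau_{I,Q},\qquad \|\mathcal T_{I,Q}\|_{\mathfrak S^2}^2=c\mu^{-4}\mathcal I, \tag{2.10}
$$
where
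$$
\mathcal I=\iint_{U_Q\times U_Q}\big|\hat W\big(\pm(|\xi|-|\xi'|),\xi-\xi'\big)\big|^2d\xi\,d\xi'.
$$
We now prove that
$$
\mathcal I\lessapprox\theta\mu^3A\,\tau_{I,Q}. \tag{2.11}
$$
Write $\zeta=\xi-\xi'$, and let $\theta_0$ be a small constant depending on $c_0$.

*Case $\theta\ge\theta_0$.* This is a computation of the kind used in [KM]. For fixed $\zeta$, bipolar coordinates give $d\xi=2\pi|\xi||\xi'||\zeta|^{-1}d|\xi|\,d|\xi'|$ after integration over the angle around $\zeta$. By Plancherel's theorem,
$$
\mathcal I\lesssim\mu^3\iint\frac{|\hat W(\tau,\zeta)|^2}{|\zeta|}\,d\tau\,d\zeta=c\mu^3\int ds\iint\frac{W(s,y)W(s,z)}{|y-z|^2}\,dy\,dz.
$$
Summing (F3) over dyadic radii, and using the volume bound for radii below $1/\lambda$, we get $\sup_y\int_{\Sigma_s}|y-z|^{-2}dz\lessapprox1/\lambda$. Since $W\le2A\lambda$, this proves (2.11).

*Case $\theta<\theta_0$.* Then $\delta\le\theta_0^2$, and $U_Q$ is contained in a shell. If $W\ne0$ and $\theta_0$ is small enough, (F4) applies with $y=y_Q$ to every $v$ with $|v|\le1$ and $|v\cdot e_Q|\le2\theta$. Set
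$$
\varsigma=|\xi|+|\xi'|,\qquad v=\frac{\xi+\xi'}{\varsigma},
$$
and let $\alpha$ be the angle between $\xi$ and $\xi'$. Then $|v\cdot e_Q|\le2\theta$ and $|\xi|-|\xi'|=v\cdot\zeta$. Moreover,
$$
\varsigma^2(1-|v|^2)=2|\xi||\xi'|(1-\cos\alpha)=|\zeta|^2-(v\cdot\zeta)^2 .
$$
So $(\xi,\xi')\mapsto(v,\zeta)$ is injective where $|v|<1$. For fixed $\zeta$, the Jacobian of $\xi+\xi'\mapsto v$ is $\varsigma^{-3}(1-\cos\alpha)/2$. Hence
$$
d\xi\,d\xi'=\frac{\varsigma|\xi||\xi'|}{2(1-|v|^2)}\,dv\,d\zeta .
$$
The pairs with $1-|v|^2<\lambda^{-N}$ have measure $O(\mu^6\lambda^{-N})$, and $|\hat W|\le\tau_{I,Q}\lesssim1$. The parameters $\mu,\theta^{-1},A^{-1}$ are bounded by fixed powers of $\lambda$. For $N$ large, these pairs therefore contribute at most the right-hand side of (2.11).

For the other pairs, note that $\zeta\mapsto\hat W(\mp v\cdot\zeta,\zeta)$ is the Fourier transform of
$$
X(z)=\int W(s,z\pm sv)\,ds .
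$$
By (F4), $X\lessapprox A$. Since $\int X=\tau_{I,Q}$, we get $\|X\|_{L^2}^2\lessapprox A\tau_{I,Q}$. Finally, integration over the planes $v\cdot e_Q=\text{const}$ shows that
$$
\int_{|v\cdot e_Q|\le2\theta,\ 1-|v|^2\ge\lambda^{-N}}\frac{dv}{1-|v|^2}\lesssim\theta\log\lambda .
$$
This proves (2.11).

*Step 5: summation.* Let $\mathcal A'$ be the piece of $\mathcal A$ given by our choice of $A,\delta,\mu,\theta$ and of the sign. The sets $I\times Q$ do not overlap. Therefore
$$
\mathcal T:=\mathcal A'^*\mathcal A'=\sum_IR_I^*\mathcal T_IR_I,\qquad \mathcal T_I=\bigoplus_Q\mathcal T_{I,Q}.
$$
By (2.9) and (2.10), $\operatorname{tr}\mathcal T\lesssim\theta\mu\tau_A$. For any Hilbert–Schmidt operator $Y$, (2.9) gives
$$
|\operatorname{tr}(\mathcal TY)|\lesssim\sum_I\|\mathcal T_I\|_{\mathfrak S^2}\|R_IY\|_{\mathfrak S^2}\lesssim\theta^{-1}\Big(\sum_I\|\mathcal T_I\|^2_{\mathfrak S^2}\Big)^{1/2}\|Y\|_{\mathfrak S^2}.
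$$
With (2.10) and (2.11), this yields $\|\mathcal T\|_{\mathfrak S^2}^2\lessapprox(\theta\mu)^{-1}A\tau_A$. By Hölder's inequality and (2.6),
$$
\|\mathcal A'\|_{\mathfrak S^3}^6=\|\mathcal T\|_{\mathfrak S^{3/2}}^3\le\operatorname{tr}\mathcal T\cdot\|\mathcal T\|_{\mathfrak S^2}^2\lessapprox A\tau_A^2\lessapprox1.
$$
The triangle inequality in $\mathfrak S^3$ ends the proof. ∎

### 2.3. Proof of Theorem 2.1

Write $Z=c1_{\mathcal O}+Y$, where $c$ is $\sigma(0)$ or $b(0)$. On all of $\mathbb R^3$ we have
$$
|Y|\lesssim|u|,\qquad|\tau_hY-Y|\lesssim|\tau_hu-u|. \tag{2.12}
$$

*The constant term.* The function $H=L^{-1}G_\lambda(\cdot,x,\cdot)$ solves the Dirichlet wave equation. Its $L^2$ norm is $O(\lambda^{-3/2})$ and its energy is $O(\lambda^{-1})$. By Green's formula, in $\mathbb R^3$,
$$
1_{\mathcal O}G_\lambda=-\Delta(1_{\mathcal O}H)+\partial_nH\,dS,
$$
where $dS$ is the surface measure of $\partial\mathcal O$. Use this identity for $|\xi|\le\lambda$, and the $L^2$ bound on $G_\lambda$ for $|\xi|>\lambda$. Since $r>1/2$, the trace theorem gives
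$$
\|1_{\mathcal O}G_\lambda\|_{-r}\lesssim\lambda^{2-r}\lambda^{-3/2}+\|\partial_nH\|_{L^2(\partial\mathcal O)}+\lambda^{-r}\lambda^{1/2}.
$$
By Lemma 4.3, the $L^2([0,T])$ norm of the right-hand side is $O(\lambda^{-\gamma}+\lambda^{-1/2})=O(\lambda^{-\gamma})$.

*Reduction to traces.* Multiplication by $\chi_j$ is bounded in the norm $\|\cdot\|_{-r}$. By Proposition 2.2 and Lemma 4.1, it suffices to treat one product $F(t-s)Y(s)$.

Let $\varphi_\lambda=\lambda^3\varphi(\lambda\,\cdot)$, where $\varphi$ is a Schwartz function of integral $1$ with Fourier support in $|\xi|\le c_0/2$. Set $Y_<=\varphi_\lambda*Y$ and $Y_>=Y-Y_<$. The product $FY_<$ has frequencies at least $c_0\lambda/2$. Hence
$$
\|FY_<\|_{-r}\lesssim\lambda^{-\gamma}\|w^{1/2}Y_<\|_{L^2}+\lambda^{-10}\|Y\|_{L^2}.
$$
The kernel of $J^2$ is $O(|y-z|^{2\gamma-2})$. Schur's test and (F3) show that $\|1_{\Sigma_s}J^21_{\Sigma_s}\|\lessapprox1/\lambda$. Hence
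$$
\|FY_>\|_{-r}\lessapprox\|w^{1/2}Y_>\|_{L^2}+\lambda^{-10}\|Y\|_{L^2}.
$$
For a random function $z$, define
$$
\mathcal N(z)=\Big\|\Big(\int_0^t\!\!\int_{\mathbb R^3}w(t-s,y)|z(s,y)|^2dy\,ds\Big)^{1/2}\Big\|_p .
$$
It remains to show that $\mathcal N(Y_<)\lessapprox1$ and $\mathcal N(Y_>)\lessapprox\lambda^{-\gamma}$.

Since $w\lesssim\lambda^3$, Lemma 4.1 gives $\mathcal N(\tau_hu)\lesssim\lambda^{3/2}$ for every $h$. This disposes of the tails of $\varphi_\lambda$. By (2.12) and Minkowski's inequality, it is enough to prove
$$
\mathcal N(\tau_hu)\lessapprox1,\qquad\mathcal N(\tau_hu-u)\lessapprox|h|^\gamma+\lambda^{-\gamma},\qquad|h|\le c_0/4. \tag{2.13}
$$

*Proof of (2.13).* Choose $k\ge2/\gamma$. By Lemma 4.1, $\mathcal N(\tau_hu_\nu)\lesssim\lambda^{3/2}\nu^{-\gamma}$. The terms with $2\nu>\lambda^k$ therefore contribute $O(\lambda^{-1/2})$ in total.

Let $2\nu\le\lambda^k$ and $|h|\le c_0/2$. Apply (2.2) in $X=L^2([0,t]\times\mathcal O)$ to the operators
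$$
B_{s'}f(s,y)=1_{\{s>s'\}}\,w(t-s,y-h)^{1/2}\,[S(s-s')P_\nu f](y).
$$
Dropping the indicator only increases the Hilbert–Schmidt norm. By Hölder's inequality in Schatten classes and Proposition 2.3, with $s_0=t-s'$,
$$
\|B_{s'}Z(s')J\|_{\mathfrak S^2}\le\|\mathcal A\|_{\mathfrak S^3}\|P_\nu Z(s')J\|_{\mathfrak S^6}\lessapprox\|P_\nu Z(s')J\|_{\mathfrak S^6}.
$$
Lemma 4.1 now gives $\mathcal N(\tau_hu_\nu)\lessapprox\nu^{-\gamma}$. The same argument applies to $\tilde u_\nu$.

By (2.4), it follows that $\mathcal N(\tau_h\nabla u_\nu)\lessapprox\nu^{1-\gamma}$ for $|h|\le c_0/4$ and $\nu\ge4/c_0$. For smaller $\nu$, this bound follows from (2.3) and $\int w(s,y)\,dy\lesssim1$. Since $u_\nu$ vanishes on $\partial\mathcal O$, its extension by zero is Lipschitz in $y$. Therefore
$$
\mathcal N(\tau_hu_\nu-u_\nu)\lessapprox\min\{1,\nu|h|\}\,\nu^{-\gamma}.
$$
Summation over $\nu$ gives (2.13). ∎

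## 3. Hölder continuity

**Theorem 3.1.** *Assume Hypothesis (H). The solution of (1.2) has a version which is continuous on $[0,T]\times\mathcal O$. For every compact $K\subset\mathcal O$, every $\rho<\rho_\beta$ and every $p<\infty$,*
$$
\mathbb E\,\|u\|^p_{\mathcal C^\rho([0,T]\times K)}<\infty .
$$
*For each $(t,x)\in[0,T]\times\mathcal O$, the series*
$$
G(t-s,x,\cdot)Z(s):=\sum_\lambda\big(S(t-s)P_\lambda\delta_x\big)Z(s)
$$
*converges in $L^p(\Omega;L^2([0,t];\mathcal H))$, and (1.3) holds almost surely.*

*Proof.* We may assume that $K$ is convex. Fix $\rho<\gamma'<\gamma<\rho_\beta$. We have
$$
u_\lambda(t,x)=\int_0^t\langle S(t-s)P_\lambda\delta_x,\Xi(ds)\rangle .
$$
The quantities $\tilde u_\lambda$ and $\lambda^{-1}\partial_tu_\lambda$ have similar representations. Up to sign, the three kernels are real or imaginary parts of functions $G_\lambda$. They correspond to $\psi(\omega)=\psi_0(\omega)/\omega$, $\psi_0(\omega)/(\omega\Theta(\omega))$ and $\psi_0(\omega)$, respectively.

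Apply (2.2) and Theorem 2.1 on a compact neighbourhood of $K$, and then use (2.4). On $[0,T]\times K$ we obtain
$$
\|u_\lambda(t,x)\|_p+\lambda^{-1}\|\nabla_{t,x}u_\lambda(t,x)\|_p\lesssim\lambda^{-\gamma'} .
$$
The finitely many small values of $\lambda$ cause no difficulty, because $P_\lambda$ has finite rank.

So $\sum_\lambda u_\lambda(t,x)$ converges in $L^p(\Omega)$. For each $t$, its sum equals $u(t)$ almost everywhere, and we denote it again by $u$. With $D=|t-t'|+|x-x'|$,
$$
\|u(t,x)-u(t',x')\|_p\lesssim\sum_\lambda\min\{1,\lambda D\}\lambda^{-\gamma'}\lesssim D^{\gamma'} .
$$
Kolmogorov's criterion with $p$ large, and an exhaustion of $\mathcal O$ by compact sets, give the first two assertions.

By Theorem 2.1, the series in the statement converges in $L^p(\Omega;L^2([0,t];H^{-r}))$. In view of (2.1), summation over $\lambda$ of the formula for $u_\lambda(t,x)$ gives (1.3). ∎

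The next theorem shows that $\rho_\beta$ cannot be increased, for any $\beta$.

**Theorem 3.2.** *Let $\mathcal O$ be the unit ball, $\sigma\equiv1$, $b\equiv0$, $T>1$ and $K=\{|x|\le1/4\}$. If $\rho>\rho_\beta$, then almost surely $u\notin\mathcal C^\rho([0,T]\times K)$.*

*Proof.* The field $u$ is Gaussian. By the zero–one law and Fernique's theorem, Hölder continuity of order $\rho$ with positive probability would imply $\|u(t,x)-u(t',x')\|_2\lesssim D^\rho$. We show that this forces $\rho\le\rho_\beta$.

At time $1/4$, finite speed of propagation shows that $u$ coincides on $K$ with the solution in $\mathbb R^3$. As in [DS], for small $|h|$,
$$
\|u(\tfrac14,h)-u(\tfrac14,0)\|_2^2=c\int_0^{1/4}\!\!\int|1-e^{ih\cdot\xi}|^2\sin^2(s|\xi|)\,|\xi|^{\beta-5}d\xi\,ds\gtrsim|h|^{2-\beta}.
$$
Hence $\rho\le(2-\beta)/2$.

Next, only the radial eigenfunctions $(2\pi)^{-1/2}|y|^{-1}\sin(\pi j|y|)$ are non-zero at the origin. They give
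$$
g(s):=\langle G(s,0,\cdot),1\rangle=\sum_{j\ge1}\frac{2(-1)^{j+1}}{\pi j}\sin(\pi js),
$$
with convergence in $L^2_{\rm loc}$. This is the $2$-periodic function equal to $s$ on $]-1,1[$, and it jumps at $s=1$.

For $\varphi$ supported in $\overline{\mathcal O}$ we have $|\langle\varphi,1\rangle|\lesssim\|\varphi\|_{\mathcal H}$, by the Cauchy–Schwarz inequality in Fourier variables. Therefore, for small $h>0$,
$$
\|u(1+h,0)-u(1,0)\|_2^2\gtrsim\int_{1-h}^1|g(s+h)-g(s)|^2ds\ge h .
$$
Hence $\rho\le1/2$. ∎

**Remark 3.3.** Theorem A.3 enters the proof only through (2.6). The classical Strichartz estimate $\iint|F|^4\lesssim\lambda^4$ gives $A\tau_A^2\lesssim\lambda$ instead. The bounds of Proposition 2.3 and Theorem 2.1 are then multiplied by $\lambda^{1/6}$. So, independently of [O], Theorem 3.1 holds for $\beta<5/3$ and $\rho<\rho_\beta-1/6$.

## 4. Auxiliary results

The first lemma is the a priori estimate on the noise. It uses only the smoothness of $\mathcal O$.

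**Lemma 4.1.** *For $p\in[2,\infty[$, uniformly in $t\in[0,T]$ and $\nu$,*
$$
\|P_\nu Z(t)J\|_{L^p(\Omega;\mathfrak S^6)}+\|u_\nu(t)\|_{L^p(\Omega;L^6)}\lesssim\nu^{-\gamma}.
$$
*In particular, $u(t)$ and $Z(t)$ are bounded in $L^p(\Omega;L^6)$.*

*Proof.* For a random function $Y$ on $\mathbb R^3$, set
$$
[Y]=\|Y\|_{L^p(\Omega;L^6)}+\sup_{h\neq0}|h|^{-\gamma}\|\tau_hY-Y\|_{L^p(\Omega;L^6)}.
$$
We use the Kato–Seiler–Simon inequality $\|Yg(-i\nabla)\|_{\mathfrak S^6}\lesssim\|Y\|_{L^6}\|g\|_{L^6}$ [Si, Theorem 4.1]. The symbol of $J$ is in $L^6$, and that of $(\tau_h-I)J$ has $L^6$ norm $O(|h|^\gamma)$. Since
$$
(\tau_h-I)\circ YJ=(\tau_hY-Y)\,\tau_hJ+Y(\tau_h-I)J,
$$
the left-hand side has norm $O(|h|^\gamma[Y])$ in $L^p(\Omega;\mathfrak S^6)$.

Let $\mathcal P_\mu$ be the Littlewood–Paley projections of $\mathbb R^3$. For $\mu\ge2$, the kernel of $\mathcal P_\mu$ has integral zero. Averaging the preceding bound against this kernel gives $\|\mathcal P_\mu YJ\|_{L^p(\Omega;\mathfrak S^6)}\lesssim\mu^{-\gamma}[Y]$. This bound is clear for $\mu=1$.

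Fix $a\in\,]\gamma,1/2[$. Restriction to $\mathcal O$ maps $H^a(\mathbb R^3)$ into the domain of $L^{a/2}$ [LM, Chapter 1, Section 11]. So $P_\nu1_{\mathcal O}$ has norm $O(\min\{1,(\mu/\nu)^a\})$ on the range of $\mathcal P_\mu$. Summing over $\mu$, we get
$$
\|P_\nu1_{\mathcal O}YJ\|_{L^p(\Omega;\mathfrak S^6)}\lesssim\nu^{-\gamma}[Y]. \tag{4.1}
$$

Let $u^n$ be the Picard iterates of (1.2), and let $Z^n$ be the corresponding coefficients. Take $\chi\in C_c^\infty(\mathbb R^3)$ equal to $1$ on $\mathcal O$. Then $\sigma(u^n)1_{\mathcal O}=1_{\mathcal O}Y$ with $Y=\sigma(0)\chi+\sigma(u^n)-\sigma(0)$, and $[Y]\lesssim1+[u^n]$. The same holds for $b$. Thus (4.1) applies to $V=P_\nu Z^n(s)J$.

Let $B$ be $S(t-s)$, or a component of $\nu^{-1}\nabla S(t-s)$, composed with the orthogonal projection on the range of $P_\nu$. Let $k_y=B^*\delta_y$. Then $\|B\|\lesssim\nu^{-1}$, and $\|k_y\|^2\lesssim\nu$ by (2.3). Set $C=VV^*$ and $q(y)=\langle k_y,Ck_y\rangle$. Jensen's inequality gives $q(y)^3\le\|k_y\|^4\langle k_y,C^3k_y\rangle$. Hence
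$$
\int q(y)^3dy\lesssim\nu^2\operatorname{tr}(BC^3B^*)\lesssim\|V\|_{\mathfrak S^6}^6 .
$$
By (2.1), $q^{1/2}$ dominates both the square function of the stochastic integrand and the drift integrand. Burkholder's inequality in $L^6$ [B] yields
$$
\|u^{n+1}_\nu(t)\|^2_{L^p(\Omega;L^6)}+\nu^{-2}\|\nabla u^{n+1}_\nu(t)\|^2_{L^p(\Omega;L^6)}\lesssim\nu^{-2\gamma}\int_0^t\big(1+[u^n(s)]^2\big)ds. \tag{4.2}
$$
Since $\sum_\nu\min\{1,\nu|h|\}\nu^{-\gamma}\lesssim|h|^\gamma$, we deduce that
$$
[u^{n+1}(t)]^2\lesssim\int_0^t\big(1+[u^n(s)]^2\big)ds .
$$
By Gronwall's and Fatou's lemmas, $\sup_t[u(t)]<\infty$. Applying (4.1) and (4.2) to $u$ itself ends the proof. ∎

The next lemma explains why caustics do not thicken a wave front. No non-degeneracy of the phase is assumed.

**Lemma 4.2.** *Let $\Phi$ (real-valued) and $a$ range over bounded subsets of $C^\infty(\mathbb R^n)$ and $C^\infty(\mathbb R^n\times\mathbb R)$, with $a$ supported in a fixed compact subset of $\mathbb R^n\times(\mathbb R\setminus\{0\})$. Set*
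$$
f_\lambda(z)=\iint e^{i\lambda\tau(z-\Phi(\omega))}a(\omega,\tau)\,d\tau\,d\omega,\qquad z\in\mathbb R .
$$
*For each $N$ and for large $\lambda$, $|\{z:|f_\lambda(z)|>\lambda^{-N}\}|\lessapprox1/\lambda$.*

*Proof.* Fix $\eta>0$, and cover the $\omega$-support by $O(\lambda^{n\eta})$ non-overlapping cubes of side $\lambda^{-\eta}$. On each cube $Q$, replace $\Phi$ and $a$ by their Taylor polynomials in $\omega$. If the degree is large enough in terms of $N$ and $\eta$, the total error is $O(\lambda^{-N-1})$. We are left with $O(\lambda^{n\eta})$ terms
$$
\int_Q\mathcal K\big(\lambda(z-P(\omega))\big)q(\omega)\,d\omega=\lambda\int\mathcal K'(\lambda(z-t))V(t)\,dt,\qquad V(t)=\int_{Q\cap\{P\le t\}}q .
$$
Here $P$ and $q$ are polynomials of bounded degree, and $|V|\le1$. The function $\mathcal K$ lies in a bounded set of Schwartz functions, and all its moments vanish.

Fix an integer $j$. Theorem A.4 provides a set $E$ of bounded cardinality, off which $V,V',\dots,V^{(j)}$ are piecewise monotone. Let $R=\lambda^{\eta-1}$ and $\operatorname{dist}(t,E)\ge R$. For $i\le j$, finite differences and the mean value theorem produce a point on each side of $t$, within distance $R$, where $|V^{(i)}|\lesssim R^{-i}$. By monotonicity, $|V^{(i)}(t)|\lesssim R^{-i}$.

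Now suppose that $\operatorname{dist}(z,E)\ge2R$. Then $V(t)$ differs from its Taylor polynomial of degree $j-1$ at $z$ by $O(|t-z|^j/R^j)$, for all $t$. For $|t-z|>R$ this uses $|V|\le1$. The polynomial contributes nothing to the integral, so the term is $O(\lambda^{-j\eta})$.

For $j$ large, it follows that $|f_\lambda|\le\lambda^{-N}$ outside a set of measure $O(\lambda^{(n+1)\eta-1})$. Since $\eta$ is arbitrary, the lemma is proved. ∎

We next give a version of the multiplier estimates of [M]. Its last inequality is the classical hidden regularity bound [LLT].

**Lemma 4.3.** *Let $\phi$ be a smooth solution of the Dirichlet wave equation in $\mathcal O$, with energy $\mathcal E$. For small $\delta$,*
$$
\int_0^{T+1}\!\!\int_{d<\delta}\big(|\partial_n\phi|^2+\delta^{-2}|\phi|^2\big)\lesssim\delta\mathcal E,\qquad\int_0^{T+1}\!\!\int_{\partial\mathcal O}|\partial_n\phi|^2\lesssim\mathcal E .
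$$

*Proof.* We may take $\phi$ real. If $a$ is smooth and $\nabla a=0$ on $\partial\mathcal O$, integration by parts gives
$$
\frac d{ds}\int\partial_s\phi\,\big(\nabla a\cdot\nabla\phi+\tfrac12\phi\Delta a\big)=-\int\nabla^2a(\nabla\phi,\nabla\phi)+\tfrac14\int\phi^2\Delta^2a .
$$
Take $a=d-\delta\log(1+d/\delta)$ on $\{d\le c_0/2\}$, smoothly cut off before $d=c_0$. Then $|\nabla a|\lesssim1$ and $|\Delta a|\lesssim1/d$. On $\{d\le c_0/2\}$,
$$
\nabla^2a=\frac{\delta\,\nabla d\otimes\nabla d}{(\delta+d)^2}+O(1),\qquad\Delta^2a=\frac{6\delta}{(\delta+d)^4}+O(d^{-2}).
$$
Integrate in time and use Hardy's inequality. This gives
$$
\iint_{d<c_0/2}\Big(\frac{\delta|\partial_n\phi|^2}{(\delta+d)^2}-\frac32\,\frac{\delta\phi^2}{(\delta+d)^4}\Big)\lesssim\mathcal E .
$$
If $g(0)=0$, one integration by parts and the Cauchy–Schwarz inequality give
$$
\int_0^{c_0/2}(\delta+t)^{-4}g^2\,dt\le\frac49\int_0^{c_0/2}(\delta+t)^{-2}|g'|^2\,dt .
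$$
Apply this on each normal segment. The Jacobian of normal coordinates is $1+O(d)$, which produces only errors $O(\mathcal E)$. Since $\frac32\cdot\frac49<1$, both terms in the preceding double integral are separately $O(\mathcal E)$. This is the first estimate. The second follows on dividing by $\delta$ and letting $\delta\to0$. ∎

**Lemma 4.4.** *Let $Q$ be a cube of side $\delta$ and $I=[t,t+\delta]$. Let $\phi$ be a smooth solution of $(\partial_s^2-\Delta)\phi=0$ on $I\times7Q$. If $\chi\in C_c^\infty(4Q)$ satisfies $|\chi|+\delta|\nabla\chi|\lesssim1$, then*
$$
\|\chi\phi(t)\|_{L^2}^2+\big\||\nabla|^{-1}(\chi\partial_s\phi(t))\big\|_{L^2}^2\lesssim\delta^{-1}\iint_{I\times7Q}|\phi|^2 .
$$

*Proof.* By scaling, take $\delta=1$. Given test functions $\varphi_0,\varphi_1$, let $z$ be the free wave with data $(\chi\varphi_0,\chi\varphi_1)$ at time $t$. On $I$ it is supported in $6Q$. By the energy and Sobolev inequalities,
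$$
\|z\|_{L^2}+\|\partial_sz\|_{L^2}\lesssim\|\nabla\varphi_0\|_{L^2}+\|\varphi_1\|_{L^2}.
$$
Let $\zeta(s)$ be smooth, equal to $1$ near $t$ and to $0$ near $t+1$. Green's formula gives
$$
\langle\chi\partial_s\phi(t),\varphi_0\rangle-\langle\chi\phi(t),\varphi_1\rangle=\iint_{I\times7Q}\phi\,(2\zeta'\partial_sz+\zeta''z).
$$
The claim follows by duality. ∎

## Appendix

We first record the standard construction of the function-valued solution.

**Theorem A.1.** *Equation (1.2) has a unique predictable solution with $\sup_{t\le T}\mathbb E\|u(t)\|_{L^2}^2<\infty$. The Picard iterates converge to it in this norm.*

*Proof.* The Green function of $L$ lies between $0$ and $(4\pi|y-z|)^{-1}$. The kernel of $J^2$ is $O(|y-z|^{2\gamma-2})$. For $Y\in L^2(\mathcal O)$, Young's inequality therefore gives
$$
\|S(t)YJ\|_{\mathfrak S^2}^2\le\|L^{-1/2}YJ\|^2_{\mathfrak S^2}\lesssim\iint|Y(y)||Y(z)|\,|y-z|^{2\gamma-3}dy\,dz\lesssim\|Y\|_{L^2}^2 .
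$$
The usual fixed point argument applies, by (2.2) and the Lipschitz property of $\sigma$ and $b$. ∎

The following is the classical parametrix for transversal reflections [Ch, GM]; see also [PS, Chapter 4].

**Theorem A.2.** *Let $U$ be open and relatively compact in $\mathcal O$. Suppose that, for $|s|\le T+1$, the billiard trajectories issued from $U$ have boundedly many reflections, all uniformly transversal.*

*Then each point of $[0,T]\times\overline{\mathcal O}\times U$ has a neighbourhood in $\mathbb R\times\mathbb R^3\times U$ on which $G(s,x,y)$ is, for $y\in\mathcal O$, the sum of a function smooth up to the boundary and of finitely many distributions $V(s,y,x)$. Each $V$ is defined on the whole neighbourhood and has the following properties.*

(i) *$(\partial_s^2-\Delta_y)V$ is smooth.*

(ii) *For fixed $s$, $V$ and $\partial_sV$ are kernels of Fourier integral operators of orders $-1$ and $0$. They are associated with the graph of the billiard flow at time $s$ or $-s$ with a prescribed number of reflections, the last segment being prolonged as a straight line if necessary.*

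The next result is the three-dimensional case of Sogge's local smoothing conjecture, proved in [O]. See also [W, Theorem 1.1].

**Theorem A.3.** *For every $\varepsilon>0$ and every Schwartz function $f$ on $\mathbb R^3$,*
$$
\|e^{-it|\nabla|}f\|_{L^3([1,2]\times\mathbb R^3)}\le C_\varepsilon\|f\|_{W^{\varepsilon,3}(\mathbb R^3)} .
$$

**Theorem A.4.** *Given $n,k,j$, there is $N$ with the following property. Let $P,q$ be real polynomials on $\mathbb R^n$ of degree at most $k$, let $Q$ be a cube, and set $V(t)=\int_{Q\cap\{P\le t\}}q$. There is a set $E\subset\mathbb R$ of at most $N$ points such that, on each component of $\mathbb R\setminus E$, $V$ is of class $C^{j+1}$ and $V,V',\dots,V^{(j)}$ are monotone.*

*Proof.* By [CM, Theorem 1.3], $V$ is a finite sum of products of globally subanalytic functions and their logarithms, jointly in $t$ and in the parameters describing $P,q,Q$. It is therefore definable in $\mathbb R_{\rm an,exp}$, which is o-minimal [DMM]. The points where $V$ is not locally $C^{j+1}$, or where one of $V',\dots,V^{(j+1)}$ does not have locally constant sign, form a definable family of finite sets. Their cardinality is uniformly bounded [Dr, Chapters 3 and 7]. ∎
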